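\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\LARGE THE DIFFEOMORPHISMS OF THE {\it BF} EDGE STATES\\[2mm]
IN AND BEYOND FOCK SPACE}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is known that the 4d $BF$ system has edge observables on which the
diffeomorphisms (diffeos) of the bounding surface act. Calculations in Fock
spaces have suggested that only the area preserving diffeos survive
quantization, but have left open what happens in other representations. We show
that the obstruction is present in every irreducible representation in which
the edge observables exist as self-adjoint operators. The diffeos supported in
a disc, however small, are never all unitarily implementable. If the
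Hamiltonian diffeos of an area form are implementable, then no diffeo which
changes that form is. The same holds in reducible representations if the
implementing operators are built from the edge observables, as in a Sugawara
construction, or leave a state invariant. No group law or continuity is assumed
for these operators. We also classify the Fock representations with
distributional two point functions which carry the area preserving diffeos. A
dispersion relation $\omega(n)$ in this class is admissible exactly when
$\sum_n[\omega(n)-\omega_0]^2<\infty$ for some $\omega_0>0$. The obstruction to
the full diffeo group extends to abelian $BF$ systems of all higher dimensions,
and to canonical scalar and vector fields in two or more space dimensions.
\end{abstract}

\section{INTRODUCTION}

A gauge theory on a space with boundary has observables which live on that
boundary. For the abelian Chern-Simons theory on a disc, they form a $U(1)$
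current algebra \cite{cs}. The orientation preserving diffeomorphisms (diffeos)
of the circle act on this algebra, and all of them are implemented by unitary
operators on its Fock space \cite{segal}. Their generators are the Sugawara
bilinears in the currents.

The corresponding theory in four dimensions has the action $\int B\,dA$, with
$B$ a two form. Balachandran and Teotonio-Sobrinho \cite{bt} studied it on a
spatial manifold $\Sigma$ with boundary $M=\partial\Sigma$. They found edge
observables $q(f)$ and $p(\rho)$, labelled by functions $f$ and exact two forms
$\rho$ on $M$, whose only nonzero commutator is
\be
[q(f),p(\rho)]=i\int_M f\rho . \label{ccr}
\ee
These observables persist when the kinetic terms leading to the London
equations are added to the action. Classically, all infinitesimal diffeos of
$M$ act on them, with generators of the Sugawara form. The quantum theory was
set up in \cite{bt} on the Fock spaces obtained by assigning a frequency
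$\omega(n)$ to each mode. The area preserving generators were found to be well
defined for constant $\omega$. No $\omega$ could be found which served for all
the generators, and it was tentatively concluded that the implementable diffeos
are those preserving an area form.

The algebra (\ref{ccr}) has since been used for the surfaces of topological
phases and for entanglement \cite{phases}. Canepa et al.\ \cite{canepa} have
recently described it on any closed oriented surface and constructed families
of Fock modules for it. The work on the diffeos closest to ours is that of
Thiemann \cite{thiemann}, who treats canonical fields in any dimension. He
finds that, for bosons with their natural density weights, the Fock
representations of the diffeo algebra known in one dimension do not extend to
higher dimensions, whereas the volume preserving subalgebra can be represented.
As possible remedies he considers non-Fock representations, obtained from
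quasi-invariant measures or by an infinite dressing as in constructive field
theory, and leaves their existence open. There are also the uniqueness theorems
of loop quantization \cite{lost,klo}. They do not assume a Fock space, but they
do assume a diffeo invariant state. That is too strong an assumption for our
question, since it already fails for the Chern-Simons edge states.

It has thus remained possible that the full diffeo group acts on the edge
states in some non-Gaussian representation, perhaps with a central extension.
We show in this paper that it does not. To our knowledge, this is the first
such result which assumes neither a Gaussian nor an invariant state.

In Section~2, we define the group of implementable diffeos of a representation
and state our main result. It says that this group cannot contain the
Hamiltonian diffeos of two nonproportional area forms, even within a small
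disc. Sections~3 and 4 contain the proof. It is based on the signs of the
operators $q(f)$. These are bounded, so that no domains, moments or normal
ordering enter.

Section~5 returns to Fock spaces. It was remarked in \cite{bt} that $\omega(n)$
need only approach a constant fast enough. We find the necessary and sufficient
condition, and do so also for Fock spaces which do not come from a dispersion
relation. We then show by examples that the assumptions of our main result are
needed. One of these examples is a Fock space with an implementable group which
preserves no area form, so that the conclusion of \cite{bt} does require a
qualification. Section~6 deals with higher dimensions and other fields.

Our results concern unitary operators for finite diffeos. They say nothing
about generators which do not exponentiate, or which are only quadratic forms
as in one of the proposals of \cite{thiemann}. We do not treat the nonabelian
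$BF$ system.

\section{THE EDGE OBSERVABLES AND THEIR REPRESENTATIONS}

Let $M$ be a closed, connected, oriented surface. Test functions and forms will
be smooth and real, area forms positive and diffeos orientation preserving. Let
${\cal T}$ be the space of pairs $v=(f,\rho)$, with $f$ a function modulo
constants and $\rho$ an exact two form. The exponentiated form of (\ref{ccr}),
for $W(v)=\exp i[q(f)+p(\rho)]$, is
\be
W(v)W(v')=e^{-\frac i2\sigma(v,v')}\,W(v+v'),\qquad
\sigma(v,v')=\int_M(f\rho'-f'\rho). \label{weyl}
\ee
A diffeo $g$ acts by $gf=f\circ g^{-1}$ and $g\rho=(g^{-1})^*\rho$, and
preserves $\sigma$.

By a representation we mean unitary operators $W(v)$ on a Hilbert space which
fulfill (\ref{weyl}), with $t\mapsto W(tv)$ strongly continuous for each $v$.
The last condition, called regularity, just says that the edge observables
exist as self-adjoint operators. No other continuity in $v$ is assumed, and the
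Hilbert space need not be separable.

Let ${\cal A}$ be the von Neumann algebra generated by the $W(v)$. Its centre
${\cal Z}$ consists of the superselected observables. Let
$\langle\,\cdot\,\rangle$ be the expectation value in a fixed but arbitrary
unit vector or density matrix. We denote by $G$ the set of diffeos $g$ for
which there is a unitary operator $U_g$ with
\be
U_gW(v)U_g^{-1}=W(gv)\quad\hbox{for all }v\in{\cal T}, \label{impl}
\ee
\be
\langle U_gZU_g^{-1}\rangle=\langle Z\rangle\quad\hbox{for all }Z\in{\cal Z}.
\label{centre}
\ee
Conjugation by $U_g$ maps ${\cal A}$, and hence ${\cal Z}$, onto itself, so $G$
is a group. We assume no relation between $U_gU_h$ and $U_{gh}$, and no
continuity in $g$. Central extensions are therefore allowed.

The condition (\ref{centre}) is automatic in each of the following cases.

(i) ${\cal Z}$ consists of multiples of the identity. This is so in every
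irreducible representation, and also in pure thermal phases \cite{br}. Here $G$
is the group of all unitarily implementable diffeos.

(ii) $U_g$ belongs to ${\cal A}$, that is, it is built from the edge
observables. This is so for any Sugawara construction, however it is
renormalized, provided $U_g$ is a weak limit of bounded functions of the edge
observables.

(iii) $U_g$ leaves the state $\langle\,\cdot\,\rangle$ invariant.

For an open set $D\subseteq M$, let $Diff_0(D)$ be the group of diffeos joined
to the identity by an isotopy with compact support in $D$. If $\mu$ is an area
form on $D$, let $Ham(D,\mu)$ be the subgroup generated by time dependent
Hamiltonians with compact support in $D$, with $\mu$ as the symplectic form.
Let $SDiff(M,\mu)$ be the group of all diffeos preserving $\mu$. Its identity
component contains $Ham(M,\mu)$.

Our main result is the following. It holds for every representation and every
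choice of the state.

\medskip
\noindent{\bf A)} {\it Let $\mu$ and $\mu'$ be area forms on an open disc
$D\subset M$. If $G$ contains both $Ham(D,\mu)$ and $Ham(D,\mu')$, then
$\mu'/\mu$ is constant.}
\medskip

It has two consequences.

\medskip
\noindent{\bf A1)} {\it There is no disc $D$ for which $G$ contains
$Diff_0(D)$.}

\smallskip
\noindent{\bf A2)} {\it If $G$ contains $Ham(M,\mu)$, then $G$ is contained in
$SDiff(M,\mu)$.}
\medskip

The first is immediate. As for the second, if $g\in G$, then $G$ also contains
$g^{-1}Ham(M,\mu)g=Ham(M,g^*\mu)$. By A), $g^*\mu/\mu$ is constant on every
disc, and hence on $M$. The two forms have the same integral, so $g^*\mu=\mu$.

The group $Diff_0(D)$ is simple \cite{banyaga}, and is therefore generated by
flows of vector fields. So A1) also shows that, in the cases (i)--(iii), the
classical diffeo generators of \cite{bt} cannot all become self-adjoint
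operators which generate the corresponding flows.

\section{THE SIGNS OF THE EDGE CHARGES}

Let $V$ be an infinite dimensional vector space of functions with compact
support in $D$. It will be chosen in Section~4. We want to associate with it a
``length'' $|g|\geq0$ for each $g\in G$, with the following properties:

\medskip
1) $|gh|\leq|g|+|h|$ and $|g^{-1}|=|g|$.

2) If $gf=f$ for all $f\in V$, then $|g|=0$. If $gf=-f$ for all $f\in V$, then
$|g|=1$.

3) Let $k\in G$. Suppose that $\gamma_1,\ldots,\gamma_n\in G$ fix every
$f\in V$ and carry the support of $k$ to $n$ pairwise disjoint sets. Then
$|k|\leq1/\sqrt n$.
\medskip

\noindent Roughly speaking, $|g|$ will be the probability that $g$ changes the
sign of a charge $q(f)$ of very short wavelength.

We begin with two facts about the $q(f)$. On any finite dimensional space of
functions, $f\mapsto e^{iq(f)}$ is a continuous unitary representation of an
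abelian group. By the spectral theorem, the state turns these $q(f)$ into
random variables which have a joint distribution and depend linearly on $f$.
Secondly, if $f$ is not constant, there is an exact $\rho$ with
$\int f\rho=1$. By the Stone-von Neumann theorem, $q(f)$ and $p(\rho)$ then form
a multiple of the Schr\"odinger pair, so $q(f)$ has no null vector. Hence
\be
S(f)=\sgn q(f)\in{\cal A}\quad\hbox{fulfills}\quad S(f)^2=1,\quad S(-f)=-S(f).
\label{sign}
\ee

Let $\alpha$ run over the finite sets of linear functionals on $V$. Since $V$
is infinite dimensional, we can choose for each $\alpha$ a nonzero
$f_\alpha\in V$ which is annihilated by all members of $\alpha$. Now for fixed
$g\in G$ and $v=(f',\rho')\in{\cal T}$, the map $f\mapsto\int(gf)\rho'$ is a
linear functional on $V$. As soon as $\alpha$ contains it,
\be
[S(gf_\alpha),W(v)]=0. \label{comm}
\ee

We now let $\alpha$ grow. For this purpose, fix an ultrafilter on the set of
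all $\alpha$ which contains each of the families
$\{\alpha:\alpha\supseteq\alpha_0\}$, and denote the limit along it by $\Lim$.
This limit exists for every bounded family of numbers, is linear and preserves
inequalities. It exists in the weak topology for every bounded family of
operators. We can thus define
\be
Z(g,h)=\Lim\,S(gf_\alpha)S(hf_\alpha),\qquad g,h\in G.
\ee
This operator is in ${\cal A}$, which is weakly closed. It commutes with all
$W(v)$ by (\ref{comm}). It therefore belongs to ${\cal Z}$. [This is the
familiar mechanism by which observables at infinity become central \cite{lr},
applied here at short distances.] Also, by (\ref{impl}),
\be
U_kZ(g,h)U_k^{-1}=Z(kg,kh),\qquad k\in G. \label{cov}
\ee

Next consider
\be
\delta(g,h)=\frac12\big[1-\langle Z(g,h)\rangle\big]
=\Lim\,{\rm Prob}\big[S(gf_\alpha)\neq S(hf_\alpha)\big]. \label{dist}
\ee
The last expression shows that $\delta$ is symmetric and obeys the triangle
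inequality. From (\ref{centre}) and (\ref{cov}),
\be
\delta(kg,kh)=\delta(g,h). \label{inv}
\ee
We set
\be
|g|=\delta(g,e),
\ee
$e$ being the identity. Then $|gh|\leq\delta(gh,g)+\delta(g,e)=|h|+|g|$ and
$|g^{-1}|=\delta(e,g)=|g|$, which is 1). Property 2) follows from (\ref{sign}).

As for 3), put $k_j=\gamma_jk\gamma_j^{-1}$. Since $|\gamma_j|=0$, we have
$|k_j|=|k|$ by 1). The $k_j$ have disjoint supports. They therefore commute,
and for every subset $I$ of $\{1,\ldots,n\}$, their product
$k_I=\prod_{j\in I}k_j$ acts on any function according to
\be
k_If=f+\sum_{j\in I}(k_jf-f). \label{add}
\ee
Regard the subsets $I$ as the vertices of an $n$ dimensional cube, whose links
in the direction $j$ join $I$ to $I\cup\{j\}$ for $j\notin I$. By (\ref{inv}),
all the links have the same length:
\be
\delta(k_Ik_j,k_I)=|k_j|=|k|. \label{link}
\ee

On the other hand, (\ref{add}) shows that in a joint measurement, the
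$q(k_If_\alpha)$ take values of the form
\be
x_I=x_0+\sum_{j\in I}x_j ,
\ee
all of which are nonzero with probability one. Whatever these numbers may be,
the function $\tau(I)=\sgn x_I$ changes on at most a fraction $1/\sqrt n$ of
the links. This is the standard bound on the total influence of a monotone
Boolean function \cite{odonnell}, and we recall its proof. Let
$\epsilon_j(I)=1$ for $j\in I$ and $-1$ otherwise, and let a bar denote the
average over the vertices. Along links in the direction $j$, $\tau$ can only
increase if $x_j\geq0$ and can only decrease if $x_j\leq0$. The fraction of
these links on which it changes is hence $|\overline{\tau\epsilon_j}|$. The
$\epsilon_j$ are orthonormal, so the inequalities of Schwarz and Bessel give
\be
\frac1n\sum_j|\overline{\tau\epsilon_j}|
\leq\frac1{\sqrt n}\Big(\sum_j|\overline{\tau\epsilon_j}|^2\Big)^{1/2}
\leq\frac1{\sqrt n}. \label{infl}
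\ee

Taking the expectation value of (\ref{infl}), we see that the average over all
links of ${\rm Prob}[S(k_Ik_jf_\alpha)\neq S(k_If_\alpha)]$ is at most
$1/\sqrt n$ for each $\alpha$. On applying $\Lim$ and using (\ref{link}), we
get 3).

\section{THE GROUP $SDIFF(M,\mu)$ CANNOT BE ENLARGED}

In this Section, we prove A). Suppose that $G$ contains $Ham(D,\mu)$ and
$Ham(D,\mu')$, and that $\lambda=\mu'/\mu$ is not constant. We will find a
diffeo of length one which is a product of diffeos of length zero. [Combining
disjointly supported conjugates with a factorization into diffeos of small
support is a common device in the study of norms on diffeo groups \cite{bip}.]

Choose a point where $d\lambda\neq0$, and let $\lambda_0$ be the value of
$\lambda$ there. Near it we can use $x=\lambda-\lambda_0$ as a coordinate. If
$\tilde y$ is a second coordinate vanishing at that point and
$\mu=m\,dx\,d\tilde y$, we put $y=\int_0^{\tilde y}m\,d\tilde y$. Then
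\be
\mu=dx\,dy,\qquad\mu'=(\lambda_0+x)\,dx\,dy . \label{darboux}
\ee
Take $a>0$ so small that this chart contains the round disc of radius $9a$
about the origin. Let $r_\pm$ be the Euclidean distances from the points
$(\pm4a,0)$. We choose $V$ to consist of the functions
\be
f=\phi(r_+)-\phi(r_-),\qquad\phi\in C_c^\infty\big((a,2a)\big). \label{V}
\ee

Let $R$ rotate each circle about the origin by an angle which is $\pi$ for
radii up to $8a$, and falls smoothly to zero before the radius $9a$ is reached.
It is generated by a radial Hamiltonian, so $R\in Ham(D,\mu)$. It interchanges
the two rings on which the functions (\ref{V}) live, and $Rf=-f$. Hence
\be
|R|=1. \label{Rone}
\ee

We next construct diffeos which fix the functions (\ref{V}). Let $(r,\theta)$
be polar coordinates about either one of the two centres, with $r<4a$. On this
disc every $f\in V$ depends only on $r$. If $c=\lambda_0\pm4a$ is the value of
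$\lambda$ at the centre, then $r<c$ because $\lambda$ is positive, and
\be
\mu=r\,dr\,d\theta,\qquad\mu'=c\,r\,dr\,d\theta',\qquad
\theta'=\theta+\frac rc\sin\theta .
\ee
Thus $\theta'$ is a second angular coordinate on each circle. Let $b(r)$ be a
smooth function with compact support in $(0,4a)$ which equals $1$ on
$[a/2,3a]$, and define
\be
T_\beta:(r,\theta)\mapsto\big(r,\theta+\beta b(r)\big),\qquad
T':(r,\theta')\mapsto\big(r,\theta'+\pi b(r)\big).
\ee
They are generated, for $\mu$ and $\mu'$ respectively, by constant multiples of
the Hamiltonian $\int_r^{4a}r'b(r')\,dr'$. Hence both belong to $G$, and both
fix every $f\in V$.

Now consider $\gamma=T'T_\pi$. For $a/2\leq r\leq3a$, it has the form
$(r,\theta)\mapsto(r,h(r,\theta))$. The two angles agree at $0$ and $\pi$,
where $\partial\theta'/\partial\theta$ is $1+r/c$ and $1-r/c$ respectively.
Therefore
\be
h(r,0)=0,\qquad\frac{\partial h}{\partial\theta}(r,0)=\frac{c-r}{c+r}<1 .
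\label{contract}
\ee
It is here that the difference between the two area forms is used. By
compactness, there are $\theta_0>0$ and $\kappa<1$ such that
$|h(r,\theta)|\leq\kappa|\theta|$ on the sector
\be
O=\{a/2<r<3a,\ |\theta|<\theta_0\}.
\ee
Given $n$, choose $l$ with $\kappa^l\theta_0<\pi/n$. Then the diffeos
\be
\gamma_j=T_{2\pi j/n}\,\gamma^l\,T_{-\beta},\qquad j=1,\ldots,n,
\ee
fix every $f\in V$ and carry the rotated sector $T_\beta O$ to $n$ disjoint
sets. As $n$ is arbitrary, 3) shows that $|k|=0$ for every $k\in G$ supported
in a sector $T_\beta O$ about either centre. By 2), we also have $|k|=0$ if $k$
is supported in the complement of the two closed rings $a\leq r_\pm\leq2a$.

These sectors and this complement form an open cover of $D$. We now use
Banyaga's fragmentation lemma \cite{banyaga}: given any open cover of a
symplectic manifold, every compactly supported Hamiltonian diffeo is a finite
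product of Hamiltonian diffeos, each with compact support in one member of the
cover. Thus $R=R_1\cdots R_N$ with $R_i\in Ham(D,\mu)$ and $|R_i|=0$. By 1),
\be
|R|\leq\sum_i|R_i|=0 .
\ee
This contradicts (\ref{Rone}), and A) is established.

The relation (\ref{impl}) was used only for the $q(f)$, and to ensure that
conjugation by $U_g$ preserves ${\cal Z}$. In an irreducible representation,
therefore, it is not even possible to implement the action of $Diff_0(D)$ on
the $q(f)$ alone. For the same reason, the proof is unchanged if (\ref{weyl})
is enlarged by further canonical modes. Examples are the pair $Q,P$ which
occurs for the solid torus \cite{bt}, and the modes on other components of
$\partial\Sigma$.

\section{THE FOCK SPACES WHICH CARRY $SDIFF(M,\mu)$}

We now fix $\mu$ and ask which Fock representations fulfill the assumption of
A2). Write $\rho=h\mu$ and choose $f$ to have zero mean. Then ${\cal T}$ is the
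space of smooth elements $v=(f,h)$ of the real Hilbert space ${\cal L}$ of
pairs of square integrable functions with zero mean. If $(\cdot,\cdot)$ is its
scalar product, then
\be
\sigma(v,w)=(v,\varepsilon w),\qquad
\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\ee
An element $g$ of $SDiff(M,\mu)$ acts on ${\cal L}$ by an orthogonal operator
$u_g$.

A general Fock representation is specified \cite{kw} by a real scalar product
$s$ on ${\cal T}$, with
\be
\langle0|W(v)|0\rangle=e^{-s(v,v)/4},\qquad
s(v,v)=\sup_{w\neq0}\frac{\sigma(v,w)^2}{s(w,w)} . \label{fock}
\ee
It is irreducible. We assume throughout this Section that the two point
function is a distribution, that is, that $s$ is continuous in the $C^\infty$
topology. The Fock spaces of \cite{bt} have
\be
s(v,v)=\sum_{n\neq0}\Big[\frac{|f_n|^2}{\omega(n)}+\omega(n)|h_n|^2\Big],
\label{disp}
\ee
where $f_n$ and $h_n$ are the components in spherical harmonics for $M=S^2$, or
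in plane waves for $M=T^2$. For them, our assumption says that $\omega$ and
$1/\omega$ are polynomially bounded. There are also the ultralocal scalar
products
\be
s_C(v,v)=(v,Cv),\qquad C=C^T>0,\quad\det C=1, \label{ultra}
\ee
with $C$ a constant real $2\times2$ matrix. The choice
$C={\rm diag}(1/\omega_0,\omega_0)$ is that of a constant frequency $\omega_0$.

We will show the following.

\medskip
\noindent{\bf B)} {\it The group $Ham(M,\mu)$ is implementable in a Fock
representation if and only if that representation is unitarily equivalent to
one given by (\ref{ultra}). The matrix $C$ is then unique, and
$G=SDiff(M,\mu)$. For (\ref{disp}), this happens if and only if}
\be
\sum_{n\neq0}[\omega(n)-\omega_0]^2<\infty\quad\hbox{\it for some }\omega_0>0.
\label{l2}
\ee

Our tool is Shale's criterion \cite{shale}. It says that $s$ and $s'$ give
unitarily equivalent Fock representations if and only if they define equivalent
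norms and $s'-s$ is given by a Hilbert-Schmidt (HS) operator on the completion
of ${\cal T}$ for $s$. In particular, $g$ is implementable if and only if this
is so for $s'(v,w)=s(g^{-1}v,g^{-1}w)$.

Since $s_C$ is invariant under $SDiff(M,\mu)$, the ``if'' part of B) is clear,
and $G=SDiff(M,\mu)$ follows from A2). The difficulty with the converse is that
Shale's criterion refers to the unknown scalar product $s$. We overcome it by
establishing three statements:

\medskip
a) $s$ is the restriction to ${\cal T}$ of the quadratic form of $e^\Lambda$,
where $\Lambda$ is self-adjoint on ${\cal L}$ and has a distribution kernel.

b) If $g\in SDiff(M,\mu)$ is implementable, then $u_g\Lambda u_g^{-1}-\Lambda$
is HS on ${\cal L}$.

c) Let $K$ be a distribution on $M\times M$, on which diffeos act through both
arguments. If $gK-K$ is square integrable for all $g\in Ham(M,\mu)$, then $K$
is a constant multiple of the kernel of the identity plus a square integrable
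function.
\medskip

As for a), suppose that $v_n\rightarrow0$ in ${\cal L}$ and that $v_n$ is a
Cauchy sequence for $s$. Since $\sigma(v_n,w)=\lim_m\sigma(v_n-v_m,w)$,
(\ref{fock}) gives $s(v_n,v_n)\leq\liminf_ms(v_n-v_m,v_n-v_m)$, which tends to
zero. So $s$ is closable, and $s(v,v)=\|\Gamma^{1/2}v\|^2$ for a self-adjoint
$\Gamma\geq0$, with ${\cal T}$ a core for $\Gamma^{1/2}$. From (\ref{fock})
again,
\be
(v,w)^2\leq s(\varepsilon v,\varepsilon v)\,\|\Gamma^{1/2}w\|^2
\ee
for $v\in{\cal T}$ and $w$ in the domain of $\Gamma^{1/2}$. Hence $\Gamma$ has
no null vector, and $\|\Gamma^{-1/2}v\|^2\leq s(\varepsilon v,\varepsilon v)$.
We set $\Lambda=\log\Gamma$. As $t^2\leq e^t+e^{-t}$,
\be
\|\Lambda v\|^2\leq s(v,v)+s(\varepsilon v,\varepsilon v).
\ee
Thus $\Lambda$ maps ${\cal T}$ continuously into ${\cal L}$. On defining it to
be zero on constants, we get a $2\times2$ matrix of distribution kernels by the
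Schwartz kernel theorem.

The statement b) is a version for unbounded operators of the ``exponential
metric increasing'' inequality for matrices \cite{bhatia}. Let
$\Lambda'=u_g\Lambda u_g^{-1}$. The map $v\mapsto e^{\Lambda/2}v$ identifies
the completion of ${\cal T}$ for $s$ with ${\cal L}$. Shale's criterion
therefore says that $\Theta=e^{\Lambda'/2}e^{-\Lambda/2}$ extends to a bounded
operator with bounded inverse, and that $\Theta^*\Theta-1$ is HS. Then
$Y=\Theta-(\Theta^*)^{-1}$ is HS. After complexifying ${\cal L}$, we can form
the HS operator
\be
X=\frac\pi2\int_{-\infty}^\infty\frac{dt}{\cosh^2\pi t}\,
e^{it\Lambda'}\,Y\,e^{-it\Lambda}.
\ee
Let $\chi$ and $\psi$ have bounded spectral supports for $\Lambda'$ and
$\Lambda$ respectively. The function
$F(z)=(e^{-i\bar z\Lambda'}\chi,e^{-iz\Lambda}\psi)$ is entire and is bounded
on horizontal strips, and
\be
(\chi,e^{it\Lambda'}Ye^{-it\Lambda}\psi)=F(t-i/2)-F(t+i/2).
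\ee
Integrating counterclockwise around the strip $|{\rm Im}\,z|\leq1/2$, we find
\be
(\chi,X\psi)=-\frac\pi2\oint\frac{F(z)\,dz}{\sinh^2\pi z}=-iF'(0)
=(\Lambda'\chi,\psi)-(\chi,\Lambda\psi).
\ee
The equality of the two ends extends to all $\chi$ and $\psi$ in the domains of
$\Lambda'$ and $\Lambda$. Both domains contain ${\cal T}$, so
$\Lambda'-\Lambda=X$ on ${\cal T}$. This is b).

For c), we first smooth $K$ by averaging. If $g_t$ is a Hamiltonian flow, the
$L^2$ norm $\|g_tK-K\|$ is a finite, even and subadditive function of $t$. It
is lower semicontinuous, being a supremum of continuous functions. By Baire's
theorem it is bounded on some interval, and hence on every bounded interval. It
follows that if $g(t)$, $t=(t_1,\ldots,t_m)$, is a product of $m$ Hamiltonian
flows, then $\|g(t)K-K\|$ is bounded for bounded $t$. Therefore
\be
\int dt\,\nu(t)\,g(t)K-\Big(\int dt\,\nu(t)\Big)K\ \in\ L^2(M\times M)
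\label{aver}
\ee
for every test function $\nu$.

Consider a point $(x,y)\in M\times M$ with $x\neq y$. We can choose four flows
which, near this point, translate the Darboux coordinates of $x$ and of $y$
separately. For $\nu$ of small support and unit integral, the first term of
(\ref{aver}) is then a convolution near $(x,y)$, and is smooth there. So $K$ is
locally square integrable off the diagonal.

Next consider a point of the diagonal, and take it as the origin of a Darboux
chart. All statements in the rest of the proof of c) refer to a small
neighbourhood of the origin. Choose five flows which agree there with one
parameter subgroups spanning the affine group
$SL(2,{\mathbb R})\ltimes{\mathbb R}^2$. Small $t$ are coordinates on this
group. So by (\ref{aver}), $K$ differs by a square integrable function from
\be
\tilde K=\int dg\,\nu(g)\,gK ,
\ee
where $dg$ is the Haar measure of the affine group, and $\nu$ has unit integral
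and support near the identity. Applying one or more generators of this group to
$\tilde K$ replaces $\nu$ by a test function with zero integral. The result is
square integrable, again by (\ref{aver}).

Let us use the coordinates $x$ and $z=y-x$. The generators are
$\partial/\partial x^i$ and $(Lx)\cdot\partial_x+(Lz)\cdot\partial_z$, with $L$
a traceless matrix. Hence any product of one or more of the vector fields
$(Lz)\cdot\partial_z$ is a combination, with coefficients polynomial in $x$, of
products of one or more generators. It too maps $\tilde K$ to a square
integrable function. As is usual in proofs of the vanishing of cohomology, we
apply this to the Casimir operator. With $\partial_i=\partial/\partial z^i$, it
is
\be
(z^1\partial_1-z^2\partial_2)^2+2(z^1\partial_2)(z^2\partial_1)
+2(z^2\partial_1)(z^1\partial_2)=E(E+2),\qquad E=z^i\partial_i .
\ee
Now $E+1$ generates the unitary dilations of $L^2({\mathbb R}^2)$ and is
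skew-adjoint. So $E(E+2)=(E+1)^2-1$ has a bounded inverse on $L^2$. We extend
the function $E(E+2)\tilde K$ by zero outside our neighbourhood, apply this
inverse and subtract the result from $\tilde K$. In this way we get a
distribution $K'$ which differs from $K$ by a square integrable function and
fulfills $E(E+2)K'=0$. It splits as
\be
K'=K_0+K_{-2},\qquad K_0=\tfrac12(E+2)K',\qquad K_{-2}=-\tfrac12EK',
\ee
where $K_j$ is homogeneous of degree $j$ in $z$.

The identity $3K_0(x,z)=4K'(x,z)-K'(x,z/2)$ shows that $K_0$ is locally square
integrable for $z\neq0$. Having degree zero, it is square integrable up to
$z=0$. It has no part supported at $z=0$, since $\delta^2(z)$ and its
derivatives have degrees $\leq-2$. Thus $K-K_{-2}$ is square integrable.

For an affine $g$ near the identity, $gK_{-2}-K_{-2}$ is then square integrable
and of degree $-2$, and must vanish. So $K_{-2}$ is annihilated by
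$\partial/\partial x^i$ and by all $(Lz)\cdot\partial_z$. These span all
directions where $z\neq0$. Hence $K_{-2}$ is locally constant there, and so
zero there by homogeneity. Being supported at $z=0$, of degree $-2$ and
independent of $x$, it is a constant times $\delta^2(z)$. The constants for
overlapping charts agree because $\delta^2(z)$ is not square integrable. Since
$M$ is compact and connected, c) follows.

We can now complete the proof of B). By a), b) and c), $\Lambda=\Lambda_0+{}$HS
with $\Lambda_0$ a constant real $2\times2$ matrix. In particular, $\Lambda$ is
bounded. A constant matrix is HS on ${\cal L}$ only if it is zero, so
$\Lambda_0$ is symmetric. Put $C=e^{\Lambda_0}$. Then
\be
\Gamma-C=\int_0^1dt\,e^{t\Lambda}(\Lambda-\Lambda_0)e^{(1-t)\Lambda_0}
\ee
is HS. The second equation of (\ref{fock}) now reads
$\Gamma=\varepsilon\Gamma^{-1}\varepsilon^T$. Modulo HS operators, it gives
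$C=\varepsilon C^{-1}\varepsilon^T=C/\det C$, so $\det C=1$. By Shale's
criterion, $s$ and $s_C$ give equivalent representations, and different $C$
give inequivalent ones. Finally, for (\ref{disp}) we have
$\Gamma={\rm diag}(1/\omega,\omega)$. It differs from such a $C$ by an HS
operator exactly when (\ref{l2}) holds. This proves B).

We end this Section with three examples which show that the assumptions in A1)
and A2) are needed.

The first concerns the assumption of A2) that $G$ contains $Ham(M,\mu)$. On the
unit sphere, assign the frequency $\omega=1/[J(J+1)]$ to the harmonic $Y_{Jm}$.
The first term of (\ref{disp}) is then the Dirichlet integral
$\int df\wedge{*df}$, and the second is the square of its dual norm. The
Dirichlet integral is well known to be conformally invariant. Hence the
M\"obius group $PSL(2,{\mathbb C})$ leaves the vacuum invariant and is
implementable. But it preserves no area form, as it contains strict
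contractions of a disc. Implementable diffeos thus need not be area preserving,
even in the Fock spaces of \cite{bt}.

The second concerns (\ref{centre}). Fix $C$, and take the direct sum of the
representations (\ref{ultra}) over all area forms $\mu$. It is regular, and
every diffeo has a $U_g$ fulfilling (\ref{impl}) which permutes the summands.
Here the area form is a superselected observable which the diffeos move.
According to A1), something of this kind is unavoidable: if all of $Diff_0(D)$
is unitarily implemented in a regular representation, then it moves the
superselected observables, and their distribution is not invariant in any
state.

The third concerns regularity. Take a Hilbert space with one orthonormal basis
vector $|\rho'\rangle$ for each exact two form, and set
\be
e^{iq(f)}|\rho'\rangle=e^{i\int f\rho'}|\rho'\rangle,\qquad
e^{ip(\rho)}|\rho'\rangle=|\rho'-\rho\rangle .
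\ee
This is a representation of the kind used in loop quantization. It is
irreducible, and all diffeos act on it by permuting the basis. But the
operators $p(\rho)$ do not exist.

\section{WHAT HAPPENS IN HIGHER DIMENSIONS}

Let $M$ now have any dimension $d\geq2$. Consider a regular representation of
any Weyl relations which include a commuting family $q(f)$, linear in a
compactly supported differential form $f$ on which diffeos act in the usual
way. We define $G$ as in Section~2, and assume one of the following:

\medskip
(I) $f$ is a function or a one form, and $q(f)$ has a nonzero commutator with
some field whenever $f\neq0$.

(II) $f$ has degree at most $d-2$, and $q(f)$ has a nonzero commutator with
some field whenever $df\neq0$.
\medskip

\noindent Case (I) covers the momentum conjugate to a scalar field, a vector
potential or a vielbein, before constraints are imposed. These are the bosonic
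fields of \cite{thiemann} with their natural weights. Case (II) covers the edge
observables of every abelian $BF$ system in $d+2$ spacetime dimensions. They
form two commuting families, labelled by forms $f$ and $\xi$ whose degrees add
up to $d-1$, with the mutual commutator $i\int_Mf\wedge d\xi$. For $d\geq2$, at
least one of the two degrees is at most $d-2$.

The generalization of A1) is then as follows.

\medskip
\noindent{\bf C)} {\it In both cases, there is no open ball $D\subset M$ for
which $G$ contains $Diff_0(D)$.}
\medskip

Suppose that there is one. Section~3 applies without change to any infinite
dimensional space $V$ of forms, provided $q(f)$ has a nonzero commutator with
some field for each nonzero $f\in V$. To choose $V$, take a round coordinate
ball $D_0$ with closure in $D$, and an $R\in Diff_0(D)$ which on $D_0$ is the
rotation by $\pi$ in the $1$-$2$ plane. Embed a ring $S^1\times N$ in the half
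$x^1>0$ of $D_0$, where $N=\{y\in{\mathbb R}^{d-1}:|y|<3\}$. For a form $\phi$
on $N$ supported in $|y|\leq1$, let $\hat\phi$ be its pull back to the ring,
extended by zero. We let $V$ consist of the forms
\be
f=\hat\phi-R\hat\phi .
\ee
In case (II), we restrict $\phi$ to a linear complement of the closed forms.
This complement is infinite dimensional, since the degree of $\phi$ is less
than the dimension of $N$. As $R^2$ is the identity on $D_0$, we have $Rf=-f$
and $|R|=1$.

Every diffeo $(\theta,y)\mapsto(h(\theta,y),y)$ with compact support in the
ring fixes all $f\in V$. If $\Delta\subset S^1$ is an open half circle, such
elements of $Diff_0(D)$ can carry $\Delta\times\{|y|<2\}$ to any number of
disjoint sets, by shrinking $\Delta$ and rotating it. By 3), an element of $G$
supported in one of the sets $\Delta\times\{|y|<2\}$ has zero length. The same
is true for their images under $R$, and by 2) for the complement of
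$S^1\times\{|y|\leq1\}$ and its image. These open sets cover $D$. The
fragmentation lemma also holds for $Diff_0(D)$ \cite{banyaga}, and gives
$|R|=0$. This contradiction proves C).

There is a consequence for the measures considered in \cite{thiemann}. A
probability measure on distributional configurations of a scalar or vector
field, quasi-invariant and ergodic under translations by test fields, defines a
regular irreducible representation on its $L^2$ space \cite{velhinho}. Any
diffeo under which the measure is quasi-invariant is unitarily implemented
there. By C), no such measure is quasi-invariant under $Diff_0(D)$ if $d\geq2$.
Nor can any dressing transformation lead to a regular irreducible
representation which carries this group.

The proof also shows why the known positive results escape it. We needed to
compress a test field along one direction without changing it. This cannot be
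done for half densities, which acquire a Jacobian factor and do have diffeo
invariant Fock spaces \cite{thiemann}. It cannot be done on the circle bounding
a Chern-Simons disc either, because a nonconstant function there has no second
direction along which it is constant.

\end{document}
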